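\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}[pro]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fin}{\hspace{\stretch{1}}$\Box$\medskip}

\begin{document}

\title{Final time blow-up profiles for the exponential reaction-diffusion equation without assumptions on rate or symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study blow-up for $u_t=\Delta u+e^u$ in a bounded domain of any dimension. Pulkkinen found the final time profile when the blow-up is of type I and the selfsimilar profile is smooth, radial and logarithmic at infinity. We remove all of these assumptions. At every interior blow-up point, the final time profile is given by the behavior at infinity of the selfsimilar limits, which may be singular or nonradial. Conversely, the final time profile determines the selfsimilar one if the blow-up is of type I, if the dimension is at most three, or if the angular part of the final time profile is finite or identically infinite. As a consequence we obtain the Matano--Merle classification for the exponential nonlinearity.
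\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{eq1}
\left\{
\begin{array}{lll}
u_t=\Delta u+e^u, & x\in\Omega, & t>0,\\
u=0, & x\in\partial\Omega, & t>0,\\
u(x,0)=u_0(x)\ge0, & x\in\Omega, &
\end{array}
\right.
\end{equation}
where $\Omega\subset\R^N$, $N\ge1$, is a smooth bounded domain containing the origin and $u_0\in C^1(\overline\Omega)$. Our results are Theorems \ref{main}, \ref{converse} and \ref{classif} below. We first recall what is known.

Throughout, $u$ is a classical solution whose maximal existence time $T$ is finite. The blow-up is of type I if $u\le-\log(T-t)+C$ for some constant $C$, and of type II otherwise. A point $x_0$ is a blow-up point if $u$ is unbounded in every neighborhood of $(x_0,T)$.

Blow-up at the origin can be described in two ways. The \emph{final time profile} is the behavior of $u(x,T)=\lim_{t\to T}u(x,t)$ as $x\to0$. The \emph{selfsimilar profile} is the limit, as $s\to\infty$, of
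$$
w(y,s)=\log(T-t)+u(y\sqrt{T-t},t),\qquad s=-\log(T-t).
$$
Such a limit is expected to solve
\begin{equation}\label{stat}
A\varphi+e^\varphi-1=0,\qquad\text{where } A=\Delta-\frac y2\cdot\nabla .
\end{equation}

Most of the work on final time profiles deals with the case $w\to0$, see \cite{BB,B,HV,FP} and, more recently, \cite{S,C}. For $3\le N\le9$, equation (\ref{stat}) also has smooth radial solutions satisfying
\begin{equation}\label{asym}
\lim_{|y|\to\infty}\big(\varphi(y)+2\log|y|\big)=C_\alpha\in\R ,\qquad \alpha=\varphi(0)>0,
\end{equation}
see \cite{ET}, and such solutions do occur as limits of $w$, see \cite{FP}. For them Pulkkinen \cite{P} proved the following.

\begin{theo}[\cite{P}]\label{pulk}
Let $\Omega$ be a ball centered at the origin and $3\le N\le9$. Suppose that the blow-up is of type I and that $w(\cdot,s)$ converges locally uniformly to a smooth radial solution of (\ref{stat})--(\ref{asym}). Then $u(x,T)+2\log|x|\to C_\alpha$ as $x\to0$.
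\end{theo}

The proof in \cite{P} linearizes around $\varphi$. It uses the type I bound, the boundedness of $e^\varphi$ and the decay $e^{\varphi}\le C|y|^{-2}$, and it is pointed out there that singular $\varphi$ are out of its reach. We show that none of these conditions is needed. The limits that can arise belong to the following class.

\begin{defi}\label{defprofile}
A function $\varphi:\R^N\to(-\infty,\infty]$ is a \emph{profile} if $e^{-\varphi/2}$ and $\nabla e^{-\varphi}$ are globally Lipschitz, $e^{\varphi-|y|^2/4}$ is integrable, and $\varphi$ solves (\ref{stat}) classically in the open set $\{\varphi<\infty\}$. Its \emph{trace} is
$$
\Phi(\omega)=\lim_{r\to\infty}\big(\varphi(r\omega)+2\log r\big)\in(-\infty,\infty],\qquad|\omega|=1 .
$$
\end{defi}

The trace always exists and $e^{-\Phi}$ is continuous, see Section \ref{sec3}. The profile $0$ has trace $+\infty$. For $N\ge3$ there is the singular profile
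$$
\varphi^*(y)=\ell^*-2\log|y|,\qquad\ell^*=\log(2(N-2)),
$$
with trace $\ell^*$. For functions with values in $(-\infty,\infty]$, we say that $f_k\to f$ (locally) uniformly if $e^{-f_k}\to e^{-f}$ (locally) uniformly. We write $w\to\varphi$ for locally uniform convergence as $s\to\infty$. Our main theorem is the following.

\begin{theo}\label{main}
The limit $u(x,T)\in[0,\infty]$ exists for every $x\in\Omega$, and it is infinite exactly at the blow-up points. Let the origin be a blow-up point.

(i) Every sequence $r_k\downarrow0$ has a subsequence along which $w(\cdot,-2\log r_k)$ converges locally uniformly to a profile. Along any such subsequence, $u(r_k\omega,T)+2\log r_k$ converges uniformly to the trace of that profile.

(ii) If $\lim_{s\to\infty}w(y,s)$ exists in $[-\infty,\infty]$ for a dense set of $y$, then $w\to\varphi$ for a profile $\varphi$, and
\begin{equation}\label{final}
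\lim_{r\to0}\big(u(r\omega,T)+2\log r\big)=\Phi(\omega)
\end{equation}
uniformly for $|\omega|=1$, where $\Phi$ is the trace of $\varphi$. Moreover, as $(x,t)\to(0,T)$,
\begin{equation}\label{spacetime}
e^{-u(x,t)}=(T-t)\,e^{-\varphi(x/\sqrt{T-t})}+o\big(|x|^2+T-t\big).
\end{equation}
\end{theo}

If $\varphi$ and $\Phi$ are finite, as in Theorem \ref{pulk}, the leading term in (\ref{spacetime}) is comparable to $|x|^2+T-t$. The origin is then an isolated blow-up point, and the type I bound near it is a conclusion instead of a hypothesis.

The next theorem goes in the opposite direction.

\begin{theo}\label{converse}
Let the origin be a blow-up point. Suppose that the limit on the left of (\ref{final}) exists for every $\omega$, and call it $\Phi(\omega)$. Assume one of the following:
\begin{itemize}
\item[(a)] $N\le3$;
\item[(b)] the type I bound holds in a neighborhood of the origin;
\item[(c)] for some unit vector $\xi$ and some constant $C$,
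\begin{equation}\label{half}
\Phi(\omega)\le C-2\log(\omega\cdot\xi)\quad\text{whenever }\omega\cdot\xi>0,
\end{equation}
which is the case in particular if $\Phi$ is everywhere finite;
\item[(d)] $\Phi\equiv+\infty$.
\end{itemize}
Then $w\to\varphi$ for a profile $\varphi$ with trace $\Phi$. In case (d), $\varphi=0$.
\end{theo}

For radial solutions with a supercritical power nonlinearity, Matano and Merle \cite{MM} showed that the type of blow-up can be read off from the final time profile. As remarked in \cite{P}, their technique does not seem to carry over directly to $e^u$. Theorem \ref{pulk} corresponds to one implication in the second line of the table below. We obtain the whole table, and its equivalences need no symmetry of $u$.

\begin{theo}\label{classif}
For every solution of (\ref{eq1}) with $T<\infty$,
$$
\lim_{x\to0}\big(u(x,T)+2\log|x|\big)=
\left\{
\begin{array}{lcl}
+\infty&\Leftrightarrow&w\to0,\\
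\text{finite, }\ne\ell^*&\Leftrightarrow&w\to\varphi\not\equiv0\text{, smooth and radial},\\
\ell^*&\Leftrightarrow&w\to\varphi^*,\\
-\infty&\Leftrightarrow&\text{no blow-up at }x=0 .
\end{array}
\right.
$$
The two middle cases can occur only if $N\ge3$. If $\Omega$ is a ball centered at the origin and $u$ is radial, then the limit always exists, and the blow-up is of type II if and only if the third case occurs.
\end{theo}

Two questions are not settled here. We do not prove that $w$ converges for every nonradial solution; Theorem \ref{main}(i) holds regardless. We also do not know whether Theorem \ref{converse} remains true when (a)--(d) all fail, which requires type II blow-up in dimension $N\ge4$ and a function $\Phi$ taking both finite and infinite values.

We do not linearize. Instead we show that the rescalings of $e^{-u}$ are compact up to and including the blow-up time. The gradient bound used in \cite{P} involves the maximum of $u$ (see \cite{QS} for its precise form), and the recent nondegeneracy and derivative estimates of \cite{FII} assume type I blow-up, so we need a different estimate. We derive it from the weighted energy of Giga and Kohn \cite{GK1,GK2}. For power nonlinearities this energy was used without a type I bound in \cite{CDZ,MM}. The idea of identifying a selfsimilar solution from its cone at infinity through backward uniqueness is due to Wang \cite{W}, for mean curvature flow. We combine it with the frequency function of Poon \cite{Po} and with Federer's dimension reduction.

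Section \ref{sec2} contains the energy estimates, and Theorem \ref{main} is proved in Section \ref{sec3}. Cases (a)--(c) of Theorem \ref{converse} are treated in Section \ref{sec4} and case (d) in Section \ref{sec5}. The last section proves Theorem \ref{classif}.

\section{Energy estimates}\label{sec2}

The goal of this section is the pointwise bound of Proposition \ref{pointwise}. We follow the Gaussian mean of the solution in similarity variables with an arbitrary center. The main step, Proposition \ref{nondeg}, says that once this mean is very negative it cannot recover.

We start with a crude bound, which will absorb all errors caused by localization:
\begin{equation}\label{crude}
\int_{T/4}^t\Theta(t')\ud t'\le\frac C{T-t},\qquad\text{where }\Theta(t)=\int_\Omega\big(|\nabla u|^2+(1+u)e^u\big)\ud x .
\end{equation}
Indeed, $\int_\Omega(\frac12|\nabla u|^2-e^u)$ is nonincreasing, so $\int_\Omega|\nabla u|^2\le C+2\int_\Omega e^u$ for $t\ge T/4$. Since $u\ge0$, the function $Y=\int_\Omega u^2$ therefore satisfies
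$$
Y'\ge2\int_\Omega(u-2)e^u-C\ge\int_\Omega(1+u)e^u-C\ge cY^2-C .
$$
As $Y$ is finite for $t<T$, this forces $Y\le C/(T-t)$. Integration now gives (\ref{crude}).

Fix a compact set $K\subset\Omega$ and $r_0\in(0,1)$ with $3r_0<\dist(K,\partial\Omega)$ and $12r_0^2\le T$. Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ where $\dist(x,K)\le3r_0$. For $j=0,1,2$ and $z=(x,t)$ let
\begin{align*}
X_j&=\{(x,t):\dist(x,K)\le jr_0,\ T/2-jr_0^2\le t\le T\},\\
\mc(z,\tau)&=\{(x',t'):|x'-x|\le\sqrt\tau,\ t-\tau/2\le t'\le t\}.
\end{align*}
Then $\mc(z,\tau)\subset X_{j+1}$ if $z\in X_j$, $j\le1$ and $\tau\le r_0^2$.

Given a center $z=(x,t)\in X_2$ and $\tau=e^{-s}\le r_0^2$, define for $y\in\R^N$
$$
W=-s+\zeta u,\qquad p=\tau\zeta e^u,\qquad h=-\tau(2\nabla\zeta\cdot\nabla u+u\Delta\zeta),
$$
where $u$, $\zeta$ and their derivatives are evaluated at $(x+\sqrt\tau y,t-\tau)$. Then
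$$
W_s=AW+p-1+h,
$$
and where $\zeta=1$ we have $p=e^W$ and $h=0$. Let $\rho=(4\pi)^{-N/2}e^{-|y|^2/4}$, $\la f\ra=\int f\rho\ud y$ and $\|f\|^2=\la f^2\ra$. We will use the following functions of $s$:
\begin{gather*}
m=\la W\ra,\qquad\mu=2-m,\qquad P=\la p\ra,\qquad D=\|\nabla W\|^2,\\
V=\|W-m\|^2,\qquad E=\tfrac12D-\la\zeta p\ra+m .
\end{gather*}
A subscript $z$ indicates the center when necessary. The constants $C,c>0$ may depend on $u$, $K$, $r_0$ and $\zeta$, but never on $z$ or $s$.

Where $\zeta\ne1$ we have $|y|\ge r_0/\sqrt\tau$. Each of the finitely many integrals over $\{\zeta\ne1\}$ that occur below is therefore at most $Ce^{-r_0^2/5\tau}\Theta(t-\tau)$. We let $\eps(s)$ denote this expression, with $C$ large enough to dominate their sum. Summing (\ref{crude}) over dyadic ranges of $\tau$ gives
$$
\eta(s):=\int_s^\infty\eps\le Ce^{-s}.
$$
Fix $s_0\ge-2\log r_0$ such that $\eta(s_0)\le1$ for all $z\in X_2$.

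The basic differential inequalities are
\begin{equation}\label{mean}
|m'-P+1|\le\eps,\qquad m'\ge e^m-1-\eps,
\end{equation}
\begin{equation}\label{mono}
E'\le-\tfrac12\|W_s\|^2+\eps .
\end{equation}
The two in (\ref{mean}) follow by averaging the equation and by Jensen's inequality. For (\ref{mono}), note that $(\zeta p)_s=p\,(W_s+1-\zeta+(2-u)\zeta_s)$, where $\zeta_s=-\frac12\sqrt\tau\,y\cdot\nabla\zeta$ is bounded. Hence $E'=-\|W_s\|^2+\la hW_s\ra$ up to an integral over $\{\zeta\ne1\}$, and Young's inequality gives (\ref{mono}).

If $t<T$, then $m(s)+s\to u(z)$ as $s\to\infty$, so (\ref{mean}) yields
\begin{equation}\label{duhamel}
\Big|u(z)-m(s)-s-\int_s^\infty P\Big|\le1\qquad\text{for }s\ge s_0 .
\end{equation}

\begin{pro}\label{basic}
For $z\in X_2$ and $s\ge\sigma\ge s_0$ we have $\mu\ge1$ and
\begin{gather}
m\le\eta,\qquad m\le E+1+2\eta,\label{b1}\\
\int_{s_0}^s\|W_s\|^2\le C\mu(s),\label{b2}\\
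|\mu(s)-\mu(\sigma)|^2\le C(s-\sigma)\mu(s),\qquad\mu(s)\le\mu(\sigma)+s-\sigma+1,\label{b3}\\
V(s)+\int_s^{s+1}\big(P+\la W_+p\ra\big)\le C\mu(s).\label{b4}
\end{gather}
If $z\in X_1$ and $z'\in\mc(z,e^{-s})$, then
\begin{equation}\label{b5}
|\mu_{z'}(s)-\mu_z(s)|\le C\sqrt{\mu_z(s)} .
\end{equation}
\end{pro}

\emph{Proof.} The function $\widehat m=m-\eta$ satisfies $\widehat m'\ge e^{\widehat m}-1$ and exists for all large $s$. Hence $\widehat m\le0$ and $\mu\ge1$. Since $P\ge m-E$, inequalities (\ref{mean}) and (\ref{mono}) also give
$$
\widehat m'\ge\widehat m-\big(E(s)+\eta(s)+1\big)\quad\text{on }[s,\infty).
$$
As $\widehat m$ is bounded above, the right-hand side cannot be positive at $s$. This proves (\ref{b1}).

The value $E(s_0)$ involves $u$ only at times in $[T/4,T-e^{-s_0}]$, so it is bounded uniformly in $z$. Thus $E\le C$, and (\ref{b2}) follows from (\ref{mono}) and (\ref{b1}). The first inequality in (\ref{b3}) follows from (\ref{b2}) and $|m'|\le\|W_s\|$, and the second from (\ref{mean}). In particular $\mu\le3\mu(s)$ on $[s,s+1]$.

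By (\ref{mean}), $\int_s^{s+1}P\le C\mu(s)$. Since $D\le2(E+P-m)$, the same bound holds for $\int_s^{s+1}D$. The Gaussian Poincar\'e inequality $V\le2D$ then shows that $V\le C\mu(s)$ somewhere in $[s,s+1]$. The oscillation of $\sqrt V$ on this interval is at most $\int_s^{s+1}\|W_s\|\le C\sqrt{\mu(s)}$, so the bound for $V$ holds on the whole interval. Next,
$$
\tfrac12V'=-D+\la Wp\ra-mP+\la(W-m)h\ra .
$$
Using $m\le1$ and $W_-e^W\le1$, and $W_-\le s$ on $\{\zeta\ne1\}$, we get
$$
\la W_+p\ra\le\tfrac12V'+D+P+V+1+\eps .
$$
Integration completes the proof of (\ref{b4}).

Finally let $z'=(x',t')\in\mc(z,\tau)$, where $\tau=e^{-s}$. Define $s'\in[s,s+\log2]$ by $t'-e^{-s'}=t-\tau$. Then $m_{z'}(s')+s'$ and $m_z(s)+s$ are two Gaussian averages of the same function $\zeta u(\cdot,t-\tau)$. Their difference is $\la(W_z-m_z)k\ra$, where the ratio $k$ of the two kernels satisfies $0\le k\le2^{N/2}e^{|y|/2}$. It is therefore at most $C\sqrt{V_z(s)}\le C\sqrt{\mu_z(s)}$ in absolute value. Passing from $s'$ to $s$ by (\ref{b3}) gives (\ref{b5}). \fin

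\begin{pro}\label{nondeg}
There exist $M_0,c_0>0$ such that, if $z\in X_1$, $s_1\ge s_0$ and $\mu(s_1)\ge M_0$, then $\mu(s)\ge c_0\mu(s_1)$ for all $s\ge s_1$.
\end{pro}

\emph{Proof.} Let $M=\mu(s_1)$ and $\tau_1=e^{-s_1}$. By (\ref{b3}), $c_0M\le\mu\le3M$ on $[s_1,s_1+M]$ for some $c_0>0$. It suffices to prove that $\mu(s_1+M)\ge M$ when $M$ is large, since this can be iterated.

Let $I=[s_1+2\log M,s_1+M]$. We estimate $\int_IP=\int_I\int p\rho\ud y\ud s$ by dividing $\R^N\times I$ into three parts.

By (\ref{b4}), the part where $W>\kappa M$ contributes at most $CM^2/(\kappa M)$. We fix $\kappa$, independent of $M$, so that this is at most $M/4$.

The part where $W\le\kappa M$ and $|y|>M$ contributes at most $CMe^{\kappa M-M^2/8}+1$, which is less than $2$ for large $M$.

Let $(y,s)$ lie in the remaining part, where $W\le\kappa M$ and $|y|\le M$, and put $\tau=e^{-s}$. The point $z'=(x+\sqrt\tau y,t-\tau)$ belongs to $\mc(z,\tau_1)$, and $u(z')\le s_1+(\kappa+1)M$. By (\ref{b5}), $\mu_{z'}(s_1)\ge M/2$. Hence, by (\ref{b3}), there is $c_1\in(0,1)$, independent of $M$, such that
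\begin{equation}\label{deep}
\mu_{z'}\ge c_1M\quad\text{on }[s_1,s_1+(\kappa+2)M].
\end{equation}
Using the heat semigroup on $\R^N$, define
$$
H((x',t'),r)=\big[e^{r\Delta}(\zeta e^u)(\cdot,t'-r)\big](x'),\qquad v(r)=u(z')-\int_0^rH(z',r')\ud r' .
$$
Note that $rH(z',r)=P_{z'}(-\log r)$. Put $\tau_2=\tau_1e^{-(\kappa+2)M}$ and $\delta=e^{3-c_1M}$. For $\tau_2\le r\le\tau_1$, (\ref{duhamel}) and (\ref{deep}) give $e^{v(r)}\le\delta/r$. For $r\le\tau_2$ we have $e^{v(r)}\le e^{u(z')}\le\delta/\tau_2$. Consequently
$$
p(y,s)=\tau e^{v(\tau)}+\tau\int_0^\tau e^{v(r)}H(z',r)\ud r\le\delta+\delta\int_0^\tau\frac{\tau H(z',r)}{\max\{r,\tau_2\}}\ud r .
$$
By the semigroup property, the integral of $H(z',r)\rho(y)$ over $y\in\R^N$ equals $H(z,\tau+r)$. Also $|\mathrm ds|=\mathrm d\tau/\tau$ and $\tau_1e^{-M}\le\tau+r\le\tau_1$. So the third part contributes at most
$$
\delta M+\delta\int_0^{\tau_1}\frac{\mathrm dr}{\max\{r,\tau_2\}}\int_{s_1}^{s_1+M}P\le\delta M+\delta\big(1+(\kappa+2)M\big)\,2M,
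$$
where we used (\ref{mean}). This is less than $1$ for large $M$.

Altogether $\int_IP\le M/4+3$. By (\ref{mean}) and (\ref{b3}),
\begin{align*}
\mu(s_1+M)&\ge\mu(s_1+2\log M)+|I|-M/4-4\\
&\ge M-C\sqrt{M\log M}+\tfrac34M-2\log M-4,
\end{align*}
which exceeds $M$ for large $M$. \fin

The next proposition shows that $\mu$ is bounded at the natural scale of a point where $u$ is nearly maximal.

\begin{pro}\label{peak}
There exist $R\ge2$ and $C_1$ with the following property. Let $z=(x,t)\in X_2$ with $t<T$, and put $s_1=u(z)$ and $\tau_1=e^{-s_1}$. If $s_1\ge s_0$, $R\sqrt{\tau_1}\le r_0$ and
$$
e^u\le2e^{u(z)}\quad\text{on }\overline{B_{R\sqrt{\tau_1}}(x)}\times[t-\tau_1,t],
$$
then $\mu_z(s_1)\le C_1$.
\end{pro}

\emph{Proof.} Let $s=s_1+\sigma$ with $\sigma\ge0$, and let $b=Re^{\sigma/2}$. For $|y|\le b$ we have $p\le2e^{-\sigma}$. For $|y|>b$ we distinguish between $W>b^2/16$ and $W\le b^2/16$. Since $\int_{|y|>b}\rho\le Ce^{-b^2/8}$, this gives
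$$
P(s)\le2e^{-\sigma}+16R^{-2}e^{-\sigma}\la W_+p\ra+C\exp(-e^\sigma/16)+\eps(s).
$$
We integrate, using (\ref{b4}) and $\mu(s_1+\sigma)\le(\sigma+2)\mu(s_1)$. By (\ref{duhamel}),
$$
\mu(s_1)\le3+\int_{s_1}^\infty P\le C+CR^{-2}\mu(s_1),
$$
with $C$ independent of $R$. It remains to choose $R^2\ge2C$. \fin

We now combine the last two propositions by a standard point selection argument, compare \cite{PQS}.

\begin{pro}\label{pointwise}
For every compact $K\subset\Omega$ there is a constant $C$ such that
$$
|\nabla u|^2+|D^2u|+|u_t|\le Ce^u\quad\text{in }K\times[T/2,T).
$$
\end{pro}

\emph{Proof.} Fix $M>\max\{2+s_0,2M_0,2C_1/c_0\}$ so large that $C\sqrt M\le M/2$ for the constant in (\ref{b5}). Let $z=(x,t)\in K\times[T/2,T)$. Since $\mu_z(s_0)\le2+s_0$ and $\mu_z(s)\to\infty$, there is $s_1>s_0$ with $\mu_z(s_1)=M$. Put $\tau_1=e^{-s_1}$. For $z'\in\mc(z,\tau_1)$ we have $M/2\le\mu_{z'}(s_1)\le2M$. Thus (\ref{duhamel}) and Proposition \ref{nondeg} give
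\begin{equation}\label{both}
u(z')\ge s_1-2M,\qquad\mu_{z'}(s)>C_1\quad\text{for all }s\ge s_1 .
\end{equation}

Let $d(z')=\sqrt{\tau_1}-\max\{|x'-x|,\sqrt{2(t-t')}\}$, and let $z^*=(x^*,t^*)$ maximize $d^2e^u$ on $\mc(z,\tau_1)$. Suppose that the maximum exceeds $16R^2$. Then $\tau^*=e^{-u(z^*)}$ satisfies $R\sqrt{\tau^*}\le d(z^*)/4$, and in particular $u(z^*)\ge s_1$. On $\overline{B_{R\sqrt{\tau^*}}(x^*)}\times[t^*-\tau^*,t^*]$ we have $d\ge\frac34d(z^*)$, and hence $e^u\le2e^{u(z^*)}$. Proposition \ref{peak} at $z^*$ now contradicts (\ref{both}).

Therefore $e^u\le64R^2/\tau_1$ on $\mc(z,\tau_1/4)$, and by (\ref{both}), $|u-s_1|\le C$ there. The function $u(x+\sqrt{\tau_1}\,\cdot,t+\tau_1\,\cdot)-s_1$ is thus a uniformly bounded solution of the same equation in a fixed cylinder. Interior parabolic estimates give $|\nabla u|^2+|D^2u|+|u_t|\le C/\tau_1\le Ce^{u}$ at $z$. \fin

\section{The final time blow-up profile}\label{sec3}

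In this section we translate Proposition \ref{pointwise} into compactness and prove Theorem \ref{main}.

Let $q=e^{-u}$. By Proposition \ref{pointwise} and the identity $q_t-\Delta q=-1-|\nabla q|^2/q$, we have
\begin{equation}\label{lip}
|q_t|+|D^2q|+|\nabla\sqrt q|\le C,\qquad q_t-\Delta q\le-1
\end{equation}
for $T/2\le t<T$, where $C$ is uniform on compact subsets of $\Omega$. Hence $q$ extends continuously to $\Omega\times\{T\}$, and $q(x,T)=0$ exactly when $x$ is a blow-up point. This is the first assertion of Theorem \ref{main}.

A profile $\varphi$ has similar properties. Definition \ref{defprofile} gives
\begin{equation}\label{profbound}
|\nabla\varphi|^2+|D^2\varphi|\le Ce^\varphi\quad\text{in }\{\varphi<\infty\},\qquad e^{-\varphi}\le C(1+|y|^2).
\end{equation}
The function $Z=e^{-\varphi}$ satisfies $Z-\frac y2\cdot\nabla Z=1+|\nabla Z|^2/Z-\Delta Z$ where $Z>0$, and the left-hand side vanishes where $Z=0$. So the left-hand side is bounded. This means that
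$$
Q_\varphi(x,t)=|t|\,e^{-\varphi(x/\sqrt{|t|})},\qquad t<0,
$$
has a bounded time derivative and extends continuously to $t=0$. As $Q_\varphi(\omega,-r^{-2})=r^{-2}e^{-\varphi(r\omega)}$, the trace exists, and
\begin{equation}\label{trace}
Q_\varphi(x,0)=|x|^2e^{-\Phi(x/|x|)} .
\end{equation}

Later we will need rescalings with moving centers, so we introduce them here. Fix a compact $K\subset\Omega$ containing the origin, and keep the notation of Section \ref{sec2}. Let $\mq$ be the set of all locally uniform limits $Q:\R^N\times(-\infty,0]\to[0,\infty)$ of sequences
$$
q_k(x,t)=\lambda_k^{-2}q(x_k+\lambda_kx,\,t_k+\lambda_k^2t),
$$
where $\lambda_k\to0$, $\dist(x_k,K)\to0$, $t_k\le T$ and $t_k\to T$.

Every $Q\in\mq$ satisfies (\ref{lip}) in the sense of distributions, with a fixed constant, and $U=-\log Q$ solves $U_t=\Delta U+e^U$ classically where $Q>0$. The set $\mq$ is invariant under translations in space, translations backward in time, and the scaling $Q^\lambda(x,t)=\lambda^{-2}Q(\lambda x,\lambda^2t)$. By a diagonal argument it is closed under locally uniform convergence. By the Arzel\`a--Ascoli theorem, any sequence $q_k$ as above, and any sequence in $\mq$, has a convergent subsequence if it is bounded at one point. We call $Q$ \emph{homogeneous} if $Q^\lambda=Q$ for all $\lambda>0$.

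If $q_k\to Q$, we put $z_k=(x_k,t_k)$ and
\begin{equation}\label{Wk}
W_k(y,s)=W_{z_k}(y,s-2\log\lambda_k),\qquad Z(y,s)=e^sQ(e^{-s/2}y,-e^{-s}).
\end{equation}
Then $e^{-W_k}\to Z$ locally uniformly in $\R^N\times\R$. Scaling $Q$ amounts to translating $Z$ in $s$.

\begin{pro}\label{tangent}
(i) If $q(0,T)=0$, then every limit point of $\lambda^{-2}q(\lambda x,T+\lambda^2t)$ as $\lambda\to0$ is homogeneous. If $Q\in\mq$ and $Q(0,0)=0$, then every limit point of $Q^\lambda$ as $\lambda\to0$ or $\lambda\to\infty$ is homogeneous.

(ii) Every homogeneous $Q\in\mq$ equals $Q_\varphi$ for some profile $\varphi$.
\end{pro}

\emph{Proof.} Let $z\in X_2$ and $s\ge s_0$ be such that $q(z)\le e^{-s}$. Then
\begin{equation}\label{lower}
W_z(y,s)\ge-C-\log(1+|y|^2)\quad\text{for all }y\in\R^N .
\end{equation}
For $e^{-s/2}|y|\le r_0$ this follows from (\ref{lip}), and otherwise from $W_z\ge-s$. Hence $\mu_z(s)\le C$, and Proposition \ref{basic} gives
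\begin{equation}\label{diss}
\int_{s_0}^s\|\partial_sW_z\|^2+\int_s^{s+1}P_z\le C .
\end{equation}

If $q(0,T)=0$, this applies to $z=(0,T)$ for all $s\ge s_0$. So $\partial_se^{-W_z}$ is square integrable on $B\times(s_0,\infty)$ for every ball $B$. If $Q(0,0)=0$, then $q(z_k)=o(\lambda_k^2)$, so (\ref{lower}) and (\ref{diss}) apply to $W_k$ on any bounded interval once $k$ is large. By weak lower semicontinuity, $Z_s\in L^2(B\times\R)$ for every ball $B$. In both cases the limits of translates in $s$ do not depend on $s$, which proves (i).

If $Q$ is homogeneous, then $Q(0,0)=0$ and $Z$ does not depend on $s$. Let $\varphi=-\log Z$. By (\ref{diss}) and Fatou's lemma, $\la e^\varphi\ra<\infty$. The other requirements of Definition \ref{defprofile} are among the properties of $\mq$ listed above. \fin

\emph{Proof of Theorem \ref{main}.} Let $q^\lambda(x,t)=\lambda^{-2}q(\lambda x,T+\lambda^2t)$. Then $q^\lambda(0,0)=0$ and
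$$
q^\lambda(y,-1)=e^{-w(y,-2\log\lambda)},\qquad q^\lambda(\omega,0)=e^{-u(\lambda\omega,T)-2\log\lambda}.
$$
The sequence $q^{r_k}$ is precompact on $\R^N\times(-\infty,0]$, and by Proposition \ref{tangent} each of its limit points has the form $Q_\varphi$. Such a limit point is determined by its values at $t=-1$. Evaluating at $t=0$ and using (\ref{trace}) gives (i).

Under the assumption of (ii), all limit points of $q^\lambda$ agree on a dense subset of $\{t=-1\}$. Hence they coincide, and $q^\lambda\to Q_\varphi$ as $\lambda\to0$. Uniform convergence on the set $\{|x|^2+|t|=1,\ t\le0\}$ gives (\ref{final}) and (\ref{spacetime}). \fin

\section{Recovering the selfsimilar profile}\label{sec4}

Under the assumptions of Theorem \ref{converse}, all limit points of $w(\cdot,s)$ have the same trace, by Theorem \ref{main}(i). So we have to show that the trace determines the profile. We begin with two simple facts. For smooth solutions with bounded gradient, the second one is well known, see \cite{FII} and the references there.

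\begin{pro}\label{simple}
(i) Two profiles that agree on a nonempty open set are equal.

(ii) A profile that depends on at most two variables (after a rotation) is zero.
\end{pro}

\emph{Proof.} Let $\varphi$ be a profile and $\Sigma=\{\varphi=\infty\}$. The function $e^\varphi\ge c\dist(\cdot,\Sigma)^{-2}$ is locally integrable. So within any ball, the $\delta$-neighborhood of $\Sigma$ has volume $O(\delta^2)$. Hence $\Sigma$ has zero $(N-1)$-dimensional Hausdorff measure. Two profiles are therefore both finite, and thus real analytic, on a connected dense open set. This proves (i).

In (ii), regard $\varphi$ as a profile on $\R^n$ with $n\in\{1,2\}$. The same integrability shows that $\Sigma=\emptyset$. By (\ref{profbound}), $\la|\nabla\varphi|^2\ra<\infty$. Testing (\ref{stat}) with cutoffs of $|y|^2$ then gives $\la|y|^2e^\varphi\ra<\infty$. So $(1+|y|^2)(e^\varphi+|\varphi|+|\nabla\varphi|^2)\rho$ is integrable, which allows us to remove cutoffs in the following two identities.

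Let $\psi=n-|y|^2/2$, so that $A\psi=-\psi$, $\la\psi\ra=0$ and $\operatorname{div}(y\rho)=\psi\rho$. Testing (\ref{stat}) with $\psi$ and with $y\cdot\nabla\varphi$, as in \cite{GK1}, we obtain
$$
\la\psi(e^\varphi-\varphi)\ra=0,\qquad\la(\tfrac12\psi-1)|\nabla\varphi|^2\ra=\la\psi(e^\varphi-\varphi)\ra .
$$
Since $\frac12\psi-1<0$ for $y\ne0$, the profile is constant, and hence zero. \fin

\begin{pro}\label{reduce}
(i) Let $Q\in\mq$ be homogeneous, and let $|y_k|\to\infty$ with $y_k/|y_k|\to\xi$. Then every limit of $Q(y_k+x,t)$ is invariant under translations in the direction $\xi$.

(ii) If $Q\in\mq$ depends on at most two space variables, then $Q>0$ for $t<0$.
\end{pro}

\emph{Proof.} For (i), take $b\in\R$ and $\lambda=1+b/|y_k|$ in $Q(\lambda(y_k+x),\lambda^2t)=\lambda^2Q(y_k+x,t)$, and let $k\to\infty$.

For (ii), suppose that $Q(x_0,t_0)=0$ with $t_0<0$. Along a sequence $\lambda\to0$, the functions $\lambda^{-2}Q(x_0+\lambda x,t_0+\lambda^2t)$ converge on all of $\R^N\times\R$ to some $\widetilde Q\ge0$ satisfying (\ref{lip}). By Propositions \ref{tangent} and \ref{simple}(ii), $\widetilde Q=-t$ for $t\le0$. Hence $\widetilde Q\le Ct$ for $t\ge0$. For a test function $\psi\ge0$ with integral one, (\ref{lip}) now gives
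$$
0\le\int\widetilde Q(x,t)\psi(x)\ud x\le-t+Ct^2\|\Delta\psi\|_{L^1},
$$
which is false for small $t>0$. \fin

The next result is a unique continuation property at infinity. We use the Gaussian norms centered at $e^{s/2}\xi$ that also appear in \cite{P}, but we estimate them from below.

\begin{pro}\label{uc}
Let $v$ be a $C^2$ solution of $Av+av=0$ in $\{y\in\R^n:|y|>R\}$, with $a$, $v$, $\nabla v$ and $D^2v$ bounded. Suppose that, in a conical neighborhood of some ray $\{r\xi:r>R\}$ with $|\xi|=1$,
$$
a=a_0+O(|y|^{-1})\quad\text{for a constant }a_0,\qquad v=O(|y|^{-j})\quad\text{for every }j .
$$
Then $v$ vanishes on a nonempty open set.
\end{pro}

\emph{Proof.} Suppose not. Take a smooth $\chi$ with $\chi=0$ for $|y|\le R+1$ and $\chi=1$ for $|y|\ge R+2$. Then $-A(\chi v)=a\chi v+f$, where $f$ is bounded and supported in $\{|y|\le R+2\}$. The function $G(y,s)=(\chi v)(y+e^{s/2}\xi)$ solves
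$$
G_s=AG+a_0G+F,\qquad F(y,s)=\big((a-a_0)\chi v+f\big)(y+e^{s/2}\xi).
$$
For large $s$, the weight $\rho(\cdot-e^{s/2}\xi)$ is at least as large at every point of the ball $B_1((R+4)\xi)$ as at any point of the support of $f$. Since $v\not\equiv0$ in that ball, we have $\|G\|>0$ and $\|F\|\le C\|G\|$.

Let $\Lambda=\|\nabla G\|^2/\|G\|^2$. The function $AG+\Lambda G$ is orthogonal to $G$, so
$$
\Lambda'=-\frac{2\la(AG+\Lambda G)(AG+\Lambda G+F)\ra}{\|G\|^2}\le\frac{\|F\|^2}{2\|G\|^2},\qquad(\log\|G\|)'\ge-\Lambda-C .
$$
It follows that $\Lambda\le Cs$ and $\|G\|\ge e^{-Cs^2}$ for large $s$.

Now take $\delta>0$ small. For $|y|\le\delta e^{s/2}$ the point $y+e^{s/2}\xi$ lies in the given cone. Together with the lower bound just obtained, this gives
$$
\|F\|\le Ce^{-s/2}\|G\|+C\exp(-\delta^2e^s/16)\le Ce^{-s/2}\|G\| .
$$
Hence $\Lambda$ is bounded and $\|G\|\ge e^{-Cs}$ for large $s$. But the same splitting shows that $\|G\|=O(e^{-js})$ for every $j$, a contradiction. \fin

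We also use the backward uniqueness theorem of Escauriaza, Seregin and \v Sver\'ak \cite[Theorem 5.1]{ESS}, in the following form. Let $\Pi$ be a half-space, and let $v$, $v_t$ and $D^2v$ be bounded in $\Pi\times(-\delta,0]$. If $|v_t-\Delta v|\le C|v|$ there and $v(\cdot,0)=0$ in $\Pi$, then $v\equiv0$.

\begin{pro}\label{unique}
Let $\varphi_1$ and $\varphi_2$ be profiles with the same trace $\Phi\not\equiv+\infty$. If both are bounded above outside some ball, or if $\Phi$ satisfies (\ref{half}), then $\varphi_1=\varphi_2$.
\end{pro}

\emph{Proof.} Let $Q_i=Q_{\varphi_i}$ and $U_i=-\log Q_i$. By (\ref{trace}), $Q_1=Q_2$ at $t=0$, so $|Q_1-Q_2|\le C|t|$. Put $v=\varphi_1-\varphi_2$ where both are finite, and note that $(U_1-U_2)(x,t)=v(x/\sqrt{|t|})$. By Proposition \ref{simple}(i), it suffices to show that $v$ vanishes on a nonempty open set.

In the first case $Q_i(\cdot,-1)\ge c$ outside a ball. There $v$ is bounded, and so are $\nabla v$ and $D^2v$, by (\ref{profbound}). Moreover $Av+av=0$ with $0<a\le\max_ie^{\varphi_i}$. Choose $\xi$ with $\Phi(\xi)<\infty$. Near $(\xi,0)$ the solutions $U_i$ are bounded, hence smooth up to $t=0$. They agree at $t=0$, and by the equation so do all their time derivatives. Thus $U_1-U_2=O(|t|^j)$ for every $j$, uniformly for $x$ near $\xi$. In a cone around $\xi$, therefore, $v$ decays faster than any power and $a=O(|y|^{-2})$. Proposition \ref{uc} applies with $a_0=0$.

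In the second case $Q_i(x,0)\ge c(x\cdot\xi)^2$ for $x\cdot\xi>0$. Hence $Q_i\ge c/2$ in $\{x\cdot\xi>1\}\times(-\delta,0]$ for some $\delta>0$. There $U_1-U_2$ satisfies the assumptions of the backward uniqueness theorem, and so it vanishes. \fin

\emph{Proof of Theorem \ref{converse} when $\Phi\not\equiv+\infty$.} Let $\varphi$ be a limit point of $w(\cdot,s)$. Then $Q_\varphi\in\mq$ and $\varphi$ has trace $\Phi$. In case (b), $\varphi$ is bounded above.

In case (a), $\varphi$ is bounded above outside a ball. Otherwise $Q_\varphi(y_k,-1)\to0$ for some $|y_k|\to\infty$. By Proposition \ref{reduce}(i), a limit of $Q_\varphi(y_k+x,t)$ would then depend on at most two space variables and vanish at $(0,-1)$, contradicting Proposition \ref{reduce}(ii).

So in each of the cases (a)--(c), Proposition \ref{unique} shows that $w(\cdot,s)$ has only one limit point. By compactness, $w$ converges to it. \fin

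\section{The case of a constant selfsimilar profile}\label{sec5}

When $\Phi\equiv+\infty$, the limits $Q_\varphi$ vanish identically at $t=0$, so there is no regular point from which to start the previous argument. The following Liouville theorem shows that every limit point of $w(\cdot,s)$ is then zero. It completes the proof of Theorem \ref{converse}.

\begin{pro}\label{liouville}
If $Q\in\mq$ and $Q(\cdot,0)\equiv0$, then $Q(x,t)=-t$.
\end{pro}

\emph{Proof.} By (\ref{lip}), $Q\le C|t|$. We use induction on the number $n$ of space variables on which $Q$ depends, up to a rotation. If $n=0$, then $Q_t\le-1$, so $Q>0$ for $t<0$, and the equation gives $Q_t=-1$. Let $n\ge1$, and assume the claim for fewer variables.

\emph{Step 1: $Q$ is homogeneous.} Write $Q=Q_\varphi$ and regard $\varphi$ as a profile on $\R^n$. If $|y_k|\to\infty$ in $\R^n$, then $Q(y_k+x,t)\to-t$, by Proposition \ref{reduce}(i) and the induction hypothesis. Thus
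$$
\beta(r):=\sup_{|y|\ge r}|\varphi(y)|\to0\quad\text{as }r\to\infty .
$$

We claim that, for each $\gamma>0$, $\beta(2r)\le\gamma\beta(r)$ for all large $r$. Otherwise there are $r_k\to\infty$ and $|y_k|\ge2r_k$ with $|\varphi(y_k)|>\gamma\beta(r_k)$. For $|x|\le r_k/2$ and $-2<t<0$ let
$$
\phi_k(x,t)=\varphi\Big(\frac{y_k+x}{\sqrt{|t|}}\Big),\qquad v_k=\frac{|t|\,\phi_k}{\beta(r_k)} .
$$
Then $|v_k|\le|t|$, $|v_k(0,-1)|>\gamma$, and
$$
\partial_tv_k-\Delta v_k=\frac{e^{\phi_k}-1-\phi_k}{\beta(r_k)}=O(\beta(r_k)).
$$
A subsequence converges to a solution $v$ of the heat equation in $\R^n\times(-2,0)$ with $|v|\le|t|$ and $v(0,-1)\ne0$. Then $e^{\Delta}v(\cdot,-1)=0$, and the Fourier transform gives $v(\cdot,-1)=0$. This contradiction proves the claim.

Hence $\varphi$ decays faster than any power. Proposition \ref{uc} applies to $\varphi$, with $a=\int_0^1e^{\theta\varphi}\ud\theta$ and $a_0=1$. By Proposition \ref{simple}(i), $\varphi=0$.

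\emph{Step 2: the general case.} By Proposition \ref{tangent} and Step 1, $Q^\lambda\to-t$ both as $\lambda\to0$ and as $\lambda\to\infty$. In the notation (\ref{Wk}), this says that $Z(\cdot,s)\to1$ locally uniformly as $s\to\pm\infty$. We show that no energy is lost between the two ends. Denote by $p_k$, $m_k$, $P_k$, $D_k$, $E_k$ the quantities belonging to $W_k$.

Choose $S_k\to\infty$ so slowly that $\lambda_k^2e^{S_k}\to0$, that $q(z_k)\le\lambda_k^2e^{-S_k-1}$, and that $W_k(y,\pm S_k+s)\to0$ locally uniformly in $(y,s)$. By interior estimates the gradients converge as well. The first condition ensures that the error terms $\eta$ tend to zero on $[-S_k,\infty)$. By (\ref{lower}), Fatou's lemma and (\ref{b1}), we have $m_k(\pm S_k+s)\to0$ for $0\le s\le1$. Hence, again by (\ref{b1}),
$$
\liminf_{k\to\infty}E_k(S_k)\ge-1 .
$$

Let $J_k=[-S_k,1-S_k]$. By (\ref{mean}), $\int_{J_k}P_k\to1$. Since $p_k\to1$ uniformly for $s\in J_k$ and bounded $y$, it follows that
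$$
\lim_{b\to\infty}\limsup_{k\to\infty}\int_{J_k}\int_{|y|>b}p_k\,\rho\ud y\ud s=0 .
$$
Proposition \ref{pointwise}, applied on the support of $\zeta$, gives $|\nabla W_k|^2\le Cp_k$ where $\zeta=1$. Therefore $\int_{J_k}D_k\to0$, and so $\limsup\int_{J_k}E_k\le-1$. By (\ref{mono}),
$$
\limsup_{k\to\infty}E_k(1-S_k)\le-1,\qquad\text{and hence}\qquad\int_{1-S_k}^{S_k}\|\partial_sW_k\|^2\to0 .
$$
Thus $Z$ does not depend on $s$, so $Z\equiv1$ and $Q=-t$. \fin

\section{Radial profiles}\label{sec6}

To prove Theorem \ref{classif} we still have to identify the singular radial profiles. For the corresponding question with a power nonlinearity, see \cite{MM,Q}.

\begin{pro}\label{radial}
Let $\varphi$ be a radial profile with finite trace. Then $N\ge3$, and either $\varphi$ is smooth on $\R^N$ or $\varphi=\varphi^*$.
\end{pro}

\emph{Proof.} By Proposition \ref{simple}(ii), $N\ge3$. Suppose that $\varphi$ is infinite somewhere, and let $r_1$ be the largest radius where this happens. The function $g=r^{N-1}e^{-r^2/4}\varphi'$ satisfies
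$$
g'=-r^{N-1}e^{-r^2/4}(e^\varphi-1)<0
$$
on some interval $(r_1,r_1+\delta)$. If $r_1>0$, then $\varphi'$ is bounded below as $r\downarrow r_1$, which is incompatible with $\varphi(r)\to\infty$. So $r_1=0$, and for the same reason $g<0$ on $(0,\delta)$.

Thus $\varphi$ decreases near $0$, and integration gives $-g(r)\ge cr^Ne^{\varphi(r)}$, that is, $(e^{-\varphi})'\ge cr$. Since $e^{-\varphi/2}$ is Lipschitz, we conclude that $cr^2\le e^{-\varphi}\le Cr^2$ and $|\varphi'|\le C/r$ for small $r$.

The function $\psi(\sigma)=(\varphi-\varphi^*)(e^\sigma)$ solves
$$
\psi''+\big(N-2-\tfrac12e^{2\sigma}\big)\psi'+2(N-2)(e^\psi-1)=0 .
$$
Near $\sigma=-\infty$, both $\psi$ and $\psi'$ are bounded, and hence so are $\psi''$ and $\psi'''$. The quantity $\mathcal E=\frac12\psi'^2+2(N-2)(e^\psi-1-\psi)$ is nonnegative and bounded there, and
$$
\mathcal E'=-\big(N-2-\tfrac12e^{2\sigma}\big)\psi'^2\le0 .
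$$
So $\psi'$ is square integrable near $-\infty$. Consequently $\psi'$ and $\psi''$ tend to zero as $\sigma\to-\infty$, and by the equation so does $\psi$. Thus $\mathcal E(-\infty)=0$, which forces $\mathcal E=0$ near $-\infty$. Hence $\psi\equiv0$. \fin

\emph{Proof of Theorem \ref{classif}.} Write $\ell$ for the limit in the theorem, when it exists. If the origin is not a blow-up point, then $\ell=-\infty$. If it is one, then (\ref{lip}) gives $u(x,T)+2\log|x|\ge-C$ near the origin. This proves the last line of the table. The first line follows from Theorems \ref{main} and \ref{converse}(d).

If $\ell$ is finite, then by Theorem \ref{converse}(c), $w\to\varphi$ for a profile with constant trace $\ell$. By Proposition \ref{unique}, $\varphi$ is invariant under orthogonal maps, and $\varphi=\varphi^*$ if and only if $\ell=\ell^*$. By Proposition \ref{radial}, $N\ge3$, and $\varphi$ is smooth if $\ell\ne\ell^*$. Conversely, suppose that $w\to\varphi$ with $\varphi\not\equiv0$ radial. The trace of $\varphi$ is constant, and it is finite by Proposition \ref{liouville}. By Theorem \ref{main}, $\ell$ exists and equals this constant. This proves the two middle lines.

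Now let $\Omega=B_R(0)$ and let $u$ be radial. Suppose that $u(r,T)+2\log r$ has lower and upper limits $\ell_-<\ell_+$ as $r\to0$. Then the origin is a blow-up point. Pick $\ell\in(\ell_-,\ell_+)$ different from $2\log R$ and, if $N\ge3$, from $\ell^*$. By the continuity of $q(\cdot,T)$, the value $\ell$ is attained along a sequence $r_k\to0$. Theorem \ref{main}(i) and Proposition \ref{radial} give a smooth radial profile $\varphi$ with trace $\ell$. Let $U(x,t)=-\log Q_\varphi(x,t-T)$.

For $t<T$, the difference $u-U$ is a radial solution of an equation $v_t=\Delta v+av$ with $a$ locally bounded in time. It does not vanish at $r=R$ for $t$ near $T$, because $U(R,T)=\ell-2\log R\ne0$. The number of zeros in $[0,R]$ of such a solution is finite and nonincreasing in time \cite{CP}. However, $u-U$ converges pointwise on $(0,R]$, as $t\to T$, to $u(r,T)+2\log r-\ell$, which changes sign infinitely often. This contradiction shows that the limit exists.

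In the third case of the table $w(0,s)\to\infty$, so the blow-up is of type II. Conversely, assume type II blow-up, so that $q(x_k,t_k)/(T-t_k)\to0$ for some $x_k\in\Omega$ and $t_k\to T$. In a convex domain the solution of (\ref{eq1}) stays bounded near the boundary \cite{FMc}, so we may choose $K$ to contain all $x_k$. Let $\lambda_k=\sqrt{T-t_k}$. A subsequence of $\lambda_k^{-2}q(x_k+\lambda_kx,T+\lambda_k^2t)$ converges to some $Q\in\mq$ with $Q(0,-1)=0$.

If $|x_k|/\lambda_k\to\infty$, then by radial symmetry $Q$ depends on one space variable, which contradicts Proposition \ref{reduce}(ii). Hence $x_k/\lambda_k\to y$ along a subsequence. The origin is then a blow-up point, and the limit $\varphi$ of $w$ satisfies $\varphi(y)=\infty$. Only the third case of the table allows this. \fin

\end{document}
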